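# String-state overlaps in the attractive Lieb–Liniger model and the flat KPZ equation on a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calabrese and Le Doussal conjectured the large-volume overlap of a Bose–Einstein condensate with an arbitrary string state of the attractive Lieb–Liniger gas. We prove the conjecture for every particle number, including the anomalous states with several strings at zero momentum. We also determine its corrections to all orders in the inverse length: they sum to one determinant, with an exponentially small remainder. We then obtain all equal-time moments of the partition function of the flat KPZ equation on a ring, at any length and any time. The $n$-th moment is a convergent series of $\lfloor n/2\rfloor$-fold contour integrals.

## 1. Introduction

The Lieb–Liniger Hamiltonian [1]

$$H_n=-\sum_{\alpha=1}^n\partial_{x_\alpha}^2+2c\sum_{\alpha<\beta}\delta(x_\alpha-x_\beta)\tag{1}$$

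describes $n$ bosons on a ring of length $L$. For $c<0$ its eigenstates contain bound clusters, called strings [2]. The overlaps of the eigenstates with the constant function $\Phi_0=1$ control two problems. One is the interaction quench from a free condensate. The other is the Kardar–Parisi–Zhang (KPZ) equation with flat initial condition, through the replica method [3].

Calabrese and Le Doussal [4] studied these overlaps at large $L$. They treated paired strings, with at most one further string of even length at rest. For the general state they proposed a formula based on a heuristic argument and on their infinite-line KPZ solution [5]. The difficult states have several strings at rest, so that some rapidities coincide as $L\to\infty$. One such state was worked out in [4]. The finite-size KPZ problem was left open there.

The finite-$L$ determinant formula of De Nardis et al. [6] was proved by Brockmann [7], extended to odd $n$ in [8], and rederived in [9]. It is singular on ideal strings, so it does not settle the conjecture. The attractive quench was solved in the thermodynamic limit in [10]. In a finite-size study of the analogous spin-chain problem, zero-momentum strings were left out because of their singularities [11]. Norms of strings with distinct centres are known [12], and deformed strings were studied in [13]. On the KPZ side, Ortmann, Quastel and Remenik [14] derived moment formulas for the flat exclusion process on the infinite lattice and discussed their KPZ analogues. Brunet and Derrida [15] treated the long-time limit on a ring. We know of no proof of the conjecture, and of no finite-time formula for the general flat moment on a ring.

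This paper gives both. Theorem 1 constructs the exact eigenstate attached to any parity-invariant string configuration, and gives its norm and overlap with an exponentially small relative error. The conjecture of [4] is the leading term in $1/L$. Theorem 2 gives the moments on the ring exactly.

Section 2 fixes notation. Section 3 carries the known repulsive formulas to $c<0$ and determines the sign of the overlap. Sections 4 and 5 prove the two theorems, and Section 6 concludes. The appendices contain the Jacobian calculations and an example.

## 2. Lieb–Liniger model

Put $\bar c=-c$. For rapidities $\lambda_\alpha$ write $z_\alpha=i\lambda_\alpha$, $z_{\alpha\beta}=z_\alpha-z_\beta$ and $Q(z)=\prod_\alpha(z-z_\alpha)$. In the normalisation of [4], the Bethe wave function for $0\le x_1\le\dots\le x_n\le L$ is

$$\Psi_Q(x)=\sum_{\pi\in S_n}\prod_{\alpha<\beta}\frac{z_{\pi\alpha}-z_{\pi\beta}+\bar c}{z_{\pi\alpha}-z_{\pi\beta}}\;e^{\sum_\alpha z_{\pi\alpha}x_\alpha}.\tag{2}$$

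It is entire in $c$ and in the coefficients of $Q$, and $\Psi_Q(0)=n!$. Its energy is $-\sum z_\alpha^2$. We denote the state by $|\mu\rangle$.

For $c\ne0$ we use the Bethe equations in Baxter's form,

$$Q(z)\ \text{ divides }\ e^{Lz}Q(z-\bar c)+Q(z+\bar c).\tag{3}$$

For simple roots they read $e^{\varphi_\alpha}=1$, where

$$e^{\varphi_\alpha}=e^{Lz_\alpha}\prod_{\beta\ne\alpha}\frac{z_{\alpha\beta}-\bar c}{z_{\alpha\beta}+\bar c}.\tag{4}$$

Equation (3) makes $\Psi_Q$ periodic even if roots coincide. Indeed, let $Q_z(u)=(Q(u)-Q(z))/(u-z)$. Separating the first or the last particle in (2) gives

$$\Psi_Q(0,x')-\Psi_Q(x',L)=\oint\frac{dz}{2\pi i}\,\frac{Q(z+\bar c)+e^{Lz}Q(z-\bar c)}{\bar c\,Q(z)}\,\Psi_{Q_z}(x').$$

The condition on the derivative has an extra factor $z$ in the integrand.

No two roots of a solution differ by $\bar c$. If $z$ and $z-\bar c$ were roots, (3) would make $z+\bar c$ a root, and so on without end.

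For $c>0$ we use three published results.

- The rapidities are real and distinct. They are labelled by sets of distinct quantum numbers in $\mathbb Z+(n+1)/2$ [16].
- The functions $\Psi_Q$ form an orthogonal basis [17].
- Their norms are [18]

$$\|\mu\|^2=n!\prod_{\alpha<\beta}f(\lambda_\alpha-\lambda_\beta)\,\det G,\qquad f(\lambda)=1+\frac{c^2}{\lambda^2},\qquad G_{\alpha\beta}=\frac{\partial\varphi_\alpha}{\partial z_\beta}.\tag{5}$$

For $c>0$ the matrix $G-L$ is a graph Laplacian with positive weights, so $G\ge L$.

### 2.1 Attractive interaction and string solutions

Set $\bar c=1$. An ideal string of length $m_j$ and real centre $k_j$ has roots $z=ik_j+h$, with $h=-\frac{m_j-1}2,\dots,\frac{m_j-1}2$ in unit steps.

Let $A_{jl}$ be the list $|m_j-m_l|,|m_j-m_l|+2,\dots,m_j+m_l$, with each interior entry taken twice and $0$ deleted. Write $k_{jl}=k_j-k_l$. A *string configuration* is a set of $n_s$ strings, with $\sum m_j=n$, which solves the Bethe–Takahashi equations

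$$e^{im_jk_jL}=\prod_{l\ne j}\prod_{a\in A_{jl}}\frac{2k_{jl}-ia}{2k_{jl}+ia}.\tag{6}$$

Strings of equal length must have different centres. Strings of different lengths may share a centre.

The Jacobian matrix of the logarithm of (6) is $m_j\mathcal G_{jl}$, where

$$\mathcal G_{jj}=L-\frac1{m_j}\sum_{l\ne j}T_{jl},\qquad \mathcal G_{jl}=\frac{T_{jl}}{m_j}\ \ (l\neq j),\qquad T_{jl}=\sum_{a\in A_{jl}}\frac{4a}{4k_{jl}^2+a^2}.\tag{7}$$

Thus $\mathcal G=L+O(1)$.

A parity-invariant configuration has $M$ strings at rest, of distinct lengths $m_1,\dots,m_M$. It also has $N$ mirror pairs, of lengths $n_p$ and centres $\pm k_p$, so $n_s=M+2N$. The equations (6) for the strings at rest hold identically. The remaining $N$ equations are a contraction at large $L$, and have solutions within $O(1/L)$ of any prescribed generic momenta.

We write $\mathcal G^+$ and $\mathcal G^-$ for the restrictions of $\mathcal G$ to vectors that are even and odd under exchange of mirror strings. Their sizes are $M+N$ and $N$.

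## 3. Quantum quenches and the overlap formula

Write $n=2r+\nu$ with $\nu\in\{0,1\}$. A parity-invariant state has rapidities $\pm\lambda_1,\dots,\pm\lambda_r$, together with $0$ if $\nu=1$. Let $G^\pm$ be the restrictions of $G$ to even and odd vectors, of sizes $r+\nu$ and $r$.

For $c>0$, only parity-invariant states overlap with $\Phi_0$, and [7–9]

$$\langle\Phi_0|\mu\rangle=n!\,c^r\,\frac{F\det G^+}{\prod_{\alpha\le r}\lambda_\alpha^2},\qquad F=\prod_{\alpha\le r}f(\lambda_\alpha)^\nu\prod_{\alpha<\beta\le r}f(\lambda_\alpha-\lambda_\beta)f(\lambda_\alpha+\lambda_\beta).\tag{8}$$

The phase is the one appropriate to (2). It can be read off at $c\to\infty$, where de Bruijn's formula turns the overlap into a Pfaffian with a factor $cL/\lambda_\alpha^2$ for each pair.

By (5), the coefficient of $|\mu\rangle$ in $\Phi_0$ is

$$w\equiv\frac{\langle\Phi_0|\mu\rangle}{\|\mu\|^2}=\frac1Y\prod_{\alpha\le r}\frac{c}{\lambda_\alpha^2+c^2/4},\qquad Y=F\det G^-.\tag{9}$$

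### 3.1 Continuation to attractive interaction

We need these formulas for $c<0$, where roots may collide. We continue in the coupling, an idea used by Dorlas [17] for $c>0$.

**Lemma 1.** *There are branches $Q(z;c)$, analytic in $c\in\mathbb R$, whose wave functions form an orthogonal basis for each real $c$. Every solution of (3) with real $c\ne0$ lies on one of them. A branch is parity invariant for all $c$ or for none. Its roots are simple except at isolated $c$. Equations (5), (8) and (9) continue along it.*

*Proof.* The operators $H_n(c)$ form a self-adjoint holomorphic family of type (B) with compact resolvent. They therefore have a complete orthonormal set of eigenvectors and eigenvalues analytic on $\mathbb R$ [19, Theorem VII.3.9 and Remark VII.4.22]. Group identical eigenvalue functions, obtaining finite-dimensional spaces $V(c)$.

In the open ordered sector, let $\mathsf D_k=\sum_\alpha(-i\partial_\alpha)^k$ for $k\le n$. The eigenfunctions solve the Helmholtz equation there, so their derivatives are analytic in $c$. For generic $c>0$, $V(c)$ is spanned by Bethe functions. Hence the $\mathsf D_k$ preserve $V(c)$ and act on it as commuting Hermitian matrices. These properties are analytic in $c$ and so hold for all real $c$.

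Rellich's theorem, applied to the matrices in turn, gives an analytic joint eigenbasis. The eigenvalues are the power sums of the rapidities, and define $Q(z;c)$. The eigenvector is proportional to $\Psi_Q$ for $c>0$, hence for all $c$.

Any solution of (3) gives an eigenfunction, which is a finite combination of this basis. Joint eigenfunctions of the $\mathsf D_k$ with different eigenvalues are linearly independent, so the solution lies on a branch. Parity permutes the branches, and distinct branches never meet because they are orthogonal. Finally, the discriminant of $Q$ and both sides of (5), (8), (9) are meromorphic in $c$. ∎

### 3.2 The sign of the overlap

**Lemma 2.** *For $c<0$, every parity-invariant eigenstate has $w\neq0$. The sign of $w$ is that of $\prod_{\alpha\le r}(z_\alpha^2-\bar c^2/4)$.*

*Proof.* By (9), $1/Y$ is real and analytic along the branch for $c\neq0$, and meromorphic at $0$. For $c>0$, the bounds $f\ge1$ and $G\ge L$ give

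$$L^r\le Y\le\frac{\|\mu\|^2}{n!\,L^{r+\nu}}.$$

So $1/Y$ is analytic and positive at $c=0$ too. It remains to show that $Y$ is finite for $c<0$.

The function $z^{-\nu}[e^{Lz/2}Q(z-\bar c)+e^{-Lz/2}Q(z+\bar c)]$ is entire in $v=z^2$. Its remainder modulo $\prod_{\alpha\le r}(v-z_\alpha^2)$ is holomorphic in the $r$ coefficients of that polynomial. Let $\mathcal J$ be the Jacobian of this map.

On shell, the variation of the remainder at $v=z_\alpha^2$ is $z_\alpha^{-\nu}\beta_\alpha(G^-\delta z)_\alpha$, with $\beta_\alpha^2=-Q(z_\alpha+\bar c)Q(z_\alpha-\bar c)$. Dividing by two Vandermonde determinants in the $z_\alpha^2$ and by $\prod 2z_\alpha$ gives

$$Y^2=\pm\mathcal J^2\prod_{\alpha\le r}\frac{z_\alpha^{2-2\nu}(z_\alpha^2-\bar c^2)^\nu}{\bar c^2(z_\alpha^2-\bar c^2/4)}.$$

This is finite, because $\pm\bar c/2$ cannot both be roots. Hence $1/Y$ never vanishes, and is positive for all real $c$. ∎

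## 4. Overlap formula for string states

In this section $\bar c=1$. Fix $n$ and $k_{\max}$. The letter $C$ denotes constants depending only on them, and $A\simeq B$ means $A/B=1+O(L^Ce^{-L/2})$. Define

$$\Lambda_{jl}=\frac{4k_{jl}^2+(m_j+m_l)^2}{4k_{jl}^2+(m_j-m_l)^2},\qquad \epsilon=\prod_{p=1}^N(-1)^{n_p}\prod_{i<j\le M}(-1)^{\min(m_i,m_j)}.$$

A prime on a product over $j<l$ means that mirror pairs are omitted.

**Theorem 1.** *Let $L$ be sufficiently large. Take any parity-invariant string configuration with all $|k_j|\le k_{\max}$, and let $Q^0$ be its ideal polynomial. There is exactly one solution $Q$ of (3) whose coefficients lie within $L^{-C}$ of those of $Q^0$. It is parity invariant, lies within $L^Ce^{-L/2}$ of $Q^0$, and satisfies*

$$\|\mu\|^2\simeq n!\,\det\mathcal G\,\prod_{j=1}^{n_s}m_j^2\prod_{j<l}\Lambda_{jl},\tag{10}$$

$$w\simeq\frac{\epsilon}{\det\mathcal G^-}\prod_{j=1}^M\frac{2^{m_j-1}}{m_j!}\prod_{p=1}^N\frac{4^{n_p}}{n_p^2\prod_{a=1}^{n_p}(4k_p^2+a^2)}\ {\prod_{j<l}}'\Lambda_{jl}^{-1/2}.\tag{11}$$

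*Consequently*

$$\langle\Phi_0|\mu\rangle\simeq\epsilon\,n!\,\det\mathcal G^+\prod_{j=1}^M\frac{2^{m_j-1}m_j^2}{m_j!}\prod_{p=1}^N\frac{4^{n_p}n_p^2}{\prod_{a=0}^{n_p-1}(4k_p^2+a^2)}\ {\prod_{j<l}}'\Lambda_{jl}^{1/2}.\tag{12}$$

Replacing $\det\mathcal G^+$ by its leading term $L^{M+N}$ gives the conjecture of [4]. When all strings are at rest, (11) shows that $w$ has no power-law corrections at all.

The idea of the proof is to replace (3), which degenerates on ideal strings, by an equivalent system which does not. Evaluating the Jacobian of that system in two ways gives the norm and $|w|$.

### 4.1 A regular form of the Bethe equations

Let $P_m(y)=\prod_{j:m_j=m}(y-ik_j)$, of degree $d_m$. For $h=0,\frac12,1,\dots$, put

$$q_h^0=P_{2h+1}P_{2h+3}\cdots,\qquad \ell_h=\deg q_h^0.$$

The roots of $Q^0$ at *level* $\pm h$ are then $z=\pm h+y$ with $q_h^0(y)=0$.

Our unknowns are the coefficients of monic polynomials $q_h^\pm$ near $q_h^0$. Level $0$ is deliberately doubled. Set

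$$Q^\pm(z)=q_0^\pm(z)\prod_{h>0}q_h^+(z-h)\,q_h^-(z+h).$$

Polynomials near $Q^0$ correspond bijectively to points with $q_0^+=q_0^-$.

For $s\in\frac12\mathbb Z$ define

$$g_s(y)=\frac{e^{L(s^2/2+sy)}}{Q(y+s+\frac12)\,Q(y+s-\frac12)}.\tag{13}$$

Here $Q$ means $Q^+$ if $s>0$ and $Q^-$ if $s<0$. For $s=0$ the denominator is $Q^+(y+\frac12)Q^-(y-\frac12)$.

Let $\Gamma$ bound the rectangle $|\mathrm{Re}\,y|\le1/L$, $|\mathrm{Im}\,y|\le k_{\max}+1$. Inside it,

$$g_{\pm s}=\frac{u_{\pm s}}{q^\pm_{s+1/2}\,q^\pm_{s-1/2}}\quad(s>0),\qquad g_0=\frac{u_0}{q^+_{1/2}\,q^-_{1/2}},$$

where $e^{-Ls^2/2}u_s$ is holomorphic, bounded, and bounded away from zero.

When $Q^+=Q^-$ we have $g_{h+1/2}/g_{h-1/2}=e^{Lz}Q(z-1)/Q(z+1)$ at $z=h+y$. So, if neighbouring levels are coprime, (3) says that the polar parts of $g_{h+1/2}$ and $g_{h-1/2}$ belonging to level $h$ cancel.

Consider the following square system. For $h\ge1$,

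$$q^\pm_{h-1}+\frac{u_{\pm(h-1/2)}}{u_{\pm(h+1/2)}}\,q^\pm_{h+1}\equiv0\pmod{q_h^\pm}.\tag{14}$$

For $m=2h+1\ge1$ and $0\le a<2d_m$,

$$e^{-Lm^2/8}\sum_{s=-m/2}^{m/2}\oint_\Gamma\frac{dy}{2\pi i}\,g_s(y)\,q^+_{h+1}(y)\,q^-_{h+1}(y)\,y^a=0,\tag{15}$$

where $s$ runs in unit steps.

**Lemma 3.** *The system (14), (15) is equivalent to $q_0^+=q_0^-$ together with (3).*

*Proof.* Assume (14) and (15). A common zero of $q^\pm_{h-1}$ and $q^\pm_h$ would propagate through (14) to all higher levels, which is impossible. So these polynomials are coprime, and (14) gives the cancellation at all levels $\pm h$ with $h\ge1$.

Treat the two classes $h\in h_0+\mathbb Z$, with $h_0=0,\frac12$, separately. Let $g$ be the sum of the $g_s$ in one class, with $|s|\le n/2$. The polar part of $g$ has denominator dividing $q^+_{h_0}q^-_{h_0}$.

The terms with $|s|>m/2$ can be added to (15), since their sum times $q^+_{h+1}q^-_{h+1}$ is regular. The test polynomials in (15) are monic and take each degree $0,\dots,2\ell_{h_0}-1$ once. Hence $g$ is regular.

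For $h_0=0$, the polar parts of $g_{1/2}$ at $q_0^+$ and of $g_{-1/2}$ at $q_0^-$ must cancel. This forces $q_0^+=q_0^-$ and gives (3) at level $0$.

For $h_0=\frac12$, a common zero of $q^+_{1/2}$ and $q^-_{1/2}$ would give $g_0$ a pole of higher order than those of $g_{\pm1}$. So they are coprime, and regularity of $g$ gives (3) at levels $\pm\frac12$.

Conversely, (3) implies that neighbouring levels are coprime, by Section 2. The cancellations then give (14) and (15). ∎

### 4.2 The exact eigenstate

Form the *limit system* by dropping the last term on the left of (14) and keeping only $s=\pm m/2$ in (15).

Work in a ball of radius $L^{-C}$ about $q^0$, so that all roots stay at distance at least $1/(2L)$ from $\Gamma$. There the limit system and its first two derivatives are $O(L^C)$. The discarded terms and their derivatives are $O(L^Ce^{-L/2})$. The reason is that the ratio in (14) is $O(e^{-hL})$, and that $s^2/2\le m^2/8-\frac12$ for the discarded $s$ in (15).

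The point $q^\pm=q^0$ solves the limit system. Equation (14) is immediate. Equation (15) requires $g_{m_j/2}/g_{-m_j/2}=-1$ at $y=ik_j$. Inserting $Q^0$ in (13) turns this into (6), the minus sign being the contribution of string $j$ itself.

Let $\Delta(P)$ be the modulus of the Vandermonde determinant of the roots of $P$. Put

$$D=\prod_m\Delta(P_m),\qquad U=\prod_je^{-Lm_j^2/8}\,|u_{m_j/2}(ik_j)|,$$

both evaluated at $q^0$. Appendix A shows that the limit system has Jacobian

$$|J^0|=U^2D^{-2}\det\mathcal G\prod_jm_j.\tag{16}$$

This is bounded below, so the inverse Jacobian matrix is $O(L^C)$. The Newton–Kantorovich theorem gives a solution of the exact system within $L^Ce^{-L/2}$ of $q^0$, unique in a ball of radius $L^{-C}$. Its Jacobian satisfies $J\simeq J^0$.

Both systems are equivariant under $q_h^\pm(y)\mapsto(-1)^{\ell_h}q_h^\mp(-y)$. By uniqueness, the solution is parity invariant.

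The Jacobian matrices therefore split into two blocks, each with a polynomially bounded inverse. The parity-preserving block has the $q_h^+$ as unknowns. Its equations are (14) with the upper sign and (15) with odd $a$. Its determinant obeys $J_{\rm red}\simeq J^0_{\rm red}$, and Appendix A gives

$$|J^0_{\rm red}|=2^{n_s}UD^{-1}\det\mathcal G^-\prod_p\frac{n_p|k_p|}2.\tag{17}$$

### 4.3 Norm and modulus of the overlap

Assume first that $Q$ has simple roots. Call a linear factor such as $z_{\alpha\beta}-1$ *singular* if its real part vanishes on the ideal strings, and *regular* otherwise. Split the products in (5) and (9) accordingly:

$$\prod_{\alpha\ne\beta}\frac{|z_{\alpha\beta}-1|}{|z_{\alpha\beta}|}=S\,\Pi,\qquad |F|\prod_{\alpha\le r}|z_\alpha^2-\tfrac14|=S_{\rm red}\,\Pi_{\rm red}.$$

Here $S$ and $S_{\rm red}$ collect the singular factors. The regular products $\Pi$ and $\Pi_{\rm red}$ are moduli of non-vanishing holomorphic functions of the level polynomials. They can be evaluated at $q^0$ within our accuracy.

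Appendix A evaluates the exact Jacobians as

$$|J|\simeq U^2S\,|\det G|,\qquad |J_{\rm red}|\simeq2^{\ell_{1/2}+\nu}\,U\,S_{\rm red}\,|\det G^-|.\tag{18}$$

These are exactly the singular combinations that occur in (5) and (9).

For two ideal strings, the shifts in the linear factors telescope. With $\chi_m(x)=\sum_h x^h$ summed over the levels of a string,

$$(x+x^{-1}-2)\,\chi_m\chi_{m'}=x^{\frac{m+m'}2}+x^{-\frac{m+m'}2}-x^{\frac{m-m'}2}-x^{-\frac{m-m'}2}.$$

Deleting the zero shifts, two strings contribute $\Lambda_{jl}$ to $\Pi$, multiplied by $k_{jl}^2$ if $m_j=m_l$. A single string contributes $m_j$. Thus

$$\Pi\simeq D^2\prod_jm_j\prod_{j<l}\Lambda_{jl}.\tag{19}$$

Combining (5), (16), (18) and (19) proves (10).

For $\Pi_{\rm red}$, use the identity

$$\prod_{\alpha<\beta\le n}f(\lambda_\alpha-\lambda_\beta)=F^2\prod_{\alpha\le r}\frac{4z_\alpha^2-1}{4z_\alpha^2}.$$

The last numerator has $2r-\ell_{1/2}$ regular linear factors, and the last denominator has $2r-\ell_0+\nu$. Therefore

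$$\Pi_{\rm red}^2=2^{\ell_{1/2}-\ell_0+2\nu}\,\Pi\,\mathcal Z,$$

where $\mathcal Z$ is the regular part of $|Q(0)Q(\frac12)|$. A string of length $m$ and centre $k$ contributes to $\mathcal Z$ the factor

$$\prod_{a=1}^{m}\Big|ik+\frac a2\Big|\ \prod_{a=1}^{m-1}\Big|ik+\frac a2\Big|.$$

Now use (9), (17), (18), (19) and $n_s=\ell_0+\ell_{1/2}$:

$$w^{-2}\simeq2^{n_s}\mathcal Z\,(\det\mathcal G^-)^2\prod_jm_j\prod_{j<l}\Lambda_{jl}\prod_p\frac{n_p^2k_p^2}4.$$

On the right, a string at rest contributes $(m_j!)^2/4^{m_j-1}$. A mirror pair, including its own $\Lambda$, contributes $n_p^4\prod_{a=1}^{n_p}(k_p^2+a^2/4)^2$. This proves (11) up to sign.

Suppose finally that $Q$ has a multiple root at some $L$. The configuration continues to nearby $L$, because $\mathcal G$ is invertible. By uniqueness, $Q$ then follows one branch of Lemma 1, since the problem depends only on $cL$. Its roots are simple at all other nearby lengths. The uniform estimates extend by continuity.

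### 4.4 The sign

By Lemma 2 we need the sign of $\prod_{\alpha\le r}(z_\alpha^2-\frac14)$, taking the $z_\alpha$ at non-negative levels. The roots of $Q$ are closed under complex conjugation, by Lemma 1 and parity.

Levels $h\ge1$ give a positive factor. Level $0$ gives the sign $(-1)^{\lfloor\ell_0/2\rfloor}$.

For level $\frac12$, let $\mathcal E$ be the set of roots at levels $\frac12,\frac32,\dots$, and let $\mathcal I$ be the set at integer levels. Multiplying the Bethe equations over $\mathcal E$ gives

$$e^{L\sum_{\mathcal E}z_\alpha}=\prod_{\alpha\in\mathcal E}\frac{2z_\alpha+1}{2z_\alpha-1}\ \Bigg[\prod_{\alpha<\beta\in\mathcal E}\frac{z_\alpha+z_\beta+1}{z_\alpha+z_\beta-1}\Bigg]^2\prod_{\alpha\in\mathcal E,\ \beta\in\mathcal I}\frac{z_{\alpha\beta}+1}{z_{\alpha\beta}-1}.$$

The left side is positive and the bracket is real. So the sign we need is that of the last product. That product is regular and can be evaluated on the ideal strings.

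Factors involving a moving string come in conjugate pairs. For strings at rest, a factor is negative exactly when $|z_{\alpha\beta}|=\frac12$. This happens $\min(m,m')$ times for an even length $m$ and an odd length $m'$.

Lastly, let $M_o$ count the odd strings at rest and $N_o$ the mirror pairs of odd length. Then $\lfloor\ell_0/2\rfloor\equiv N_o+\binom{M_o}2$ modulo $2$. The total sign is $\epsilon$. Equation (12) is the product of (10) and (11), and Theorem 1 is proved. ∎

## 5. Application to the KPZ equation

The KPZ height is $\ln Z$, where

$$\partial_tZ=\partial_x^2Z+\sqrt{2\bar c}\,\eta Z,\qquad Z(x,0)=1,$$

and $\eta$ is space-time white noise on the ring. The Feynman–Kac formula [3, 20] gives

$$\overline{Z(x_1,t)\cdots Z(x_n,t)}=(e^{-tH_n}\Phi_0)(x).$$

The right side is entire in $\bar c$, since Brownian local times have all exponential moments. This lets us compute it for repulsive coupling and continue.

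Define, with $p\ge1$ in the second column,

$$\begin{aligned}b_0(u)&=\frac u{u-\bar c},&\qquad b_p(u)&=\frac{u^2(u+\bar c)^{p-1}}{(u-\bar c)^{p+1}},\\ e_0(z)&=\frac{b_0(z)^\nu}{z-\bar c/2},&\qquad e_p(z)&=b_p(z)^\nu\,\frac{(z+\bar c/2)^{p-1}}{(z-\bar c/2)^{p+1}}.\end{aligned}$$

Let $\Psi_z$ be (2) with roots $\pm z_1,\dots,\pm z_r$, together with $0$ if $\nu=1$. For integers $\omega_1\ge\dots\ge\omega_r\ge0$, let $r_v$ be the number of entries equal to $v$.

**Theorem 2.** *Let $t,L>0$ and $0\le x_1\le\dots\le x_n\le L$. Choose $\gamma>3|\bar c|$ with $e^{L\gamma}>2^n$. Then*

$$\begin{aligned}(e^{-tH_n}\Phi_0)(x)=\sum_{\omega_1\ge\dots\ge\omega_r\ge0}&\frac{2^{r_0}\,\bar c^{\,r-r_0}}{(2r_0+\nu)!\prod_{v\ge1}r_v!}\int\prod_{\alpha=1}^r\frac{dz_\alpha}{2\pi i}\,e^{2tz_\alpha^2-L\omega_\alpha z_\alpha}\,e_{\omega_\alpha}(z_\alpha)\\ &\times\Psi_z(x)\prod_{\alpha<\beta}b_{\omega_\alpha-\omega_\beta}(z_\alpha-z_\beta)\,b_{\omega_\alpha+\omega_\beta}(z_\alpha+z_\beta),\end{aligned}\tag{20}$$

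*where $z_\alpha$ runs upwards along $\mathrm{Re}\,z_\alpha=(r+1-\alpha)\gamma$. The series converges absolutely and geometrically.*

At coinciding points $\Psi_z=n!$. The use of nested contours follows the treatments of the line and half-line in [21].

*Proof.* First take $c>0$. For parity-invariant rapidities, the logarithmic Bethe equations are

$$2\pi I_\alpha=L\lambda_\alpha+2\sum_{\beta\le n}\arctan\frac{\lambda_\alpha-\lambda_\beta}c,\qquad I_\alpha\in\mathbb Z+\frac{1-\nu}2,\qquad\alpha\le r.$$

The map $\lambda\mapsto2\pi I$ has Jacobian matrix $G^-\ge L$, so it is a diffeomorphism of $\mathbb R^r$. It commutes with the group $W_r$ of signed permutations.

By (9), $w=\varpi(z)/\det G^-$, where

$$\varpi(z)=F^{-1}\prod_{\alpha\le r}\frac{\bar c}{z_\alpha^2-\bar c^2/4}.$$

This weight vanishes when $z_\alpha=\pm z_\beta$, and when $z_\alpha=0$ if $\nu=1$. The expansion of $e^{-tH_n}\Phi_0$ in eigenstates is therefore a sum over the whole lattice of $I$, divided by $|W_r|$.

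The Gaussian factor makes the summand a Schwartz function of $I$. In Poisson summation the Jacobian cancels $\det G^-$, and we obtain

$$(e^{-tH_n}\Phi_0)(x)=\frac1{|W_r|}\sum_{\omega\in\mathbb Z^r}\int_{(i\mathbb R)^r}\frac{d^rz}{(2\pi i)^r}\,\varpi(z)\,\Psi_z(x)\,e^{2t\sum z_\alpha^2-\sum\omega_\alpha\varphi_\alpha}.\tag{21}$$

The terms are constant on orbits of $W_r$. We keep the ordered non-negative representative of each orbit, with weight $1/|W_\omega|$. Here $W_\omega=W_{r_0}\times\prod_{v\ge1}S_{r_v}$ is its stabiliser.

We next use two identities of Macdonald type [22]:

$$\sum_{S_k}\prod_{\alpha<\beta}\frac{z_{\alpha\beta}+\bar c}{z_{\alpha\beta}}=k!,$$

$$\sum_{W_k}\prod_{\alpha<\beta}\frac{(z_{\alpha\beta}+\bar c)(z_\alpha+z_\beta+\bar c)}{z_{\alpha\beta}\,(z_\alpha+z_\beta)}\prod_\alpha\frac{(z_\alpha+\frac{\bar c}2)(z_\alpha+\nu\bar c)}{z_\alpha}=(2k+\nu)!\Big(\frac{\bar c}2\Big)^k.$$

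The first is $\Psi_Q(0)=k!$. In the second, the simple poles cancel by symmetry. The sum is thus a polynomial, even and of degree at most one in each variable, and hence constant. At $z_\alpha=\bar c/2+(k-\alpha)\bar c$ only the identity term survives. It telescopes to $2^kk!\prod_{j=0}^{k-1}(\nu+\frac12+j)\bar c$, which is the stated value.

Insert the first identity for each block of equal positive $\omega_\alpha$, and the second for the block of zeros. The rest of the integrand is $W_\omega$-invariant, so the $|W_\omega|$ terms contribute equally. Each is regular on the contour, thanks to the zeros of $\varpi$. Multiplying out the factors with (4) gives the coefficient and integrand of (20), on imaginary contours.

The only poles are now at $z_\alpha=\bar c/2$, $z_\alpha=\bar c$, and $z_\alpha\pm z_\beta=\bar c$ with $\alpha<\beta$. As $\bar c<0$, we can move the contours to those of the theorem without crossing any.

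On these contours $\Psi_z(x)$ is bounded. Also $|(u+\bar c)/(u-\bar c)|\le2$ whenever $\mathrm{Re}\,u\ge\gamma\ge3|\bar c|$. So the term $\omega$ is at most a constant times $(2^ne^{-L\gamma})^{\sum\omega_\alpha}$, uniformly in the complex disc $|\bar c|<\gamma/3$. Both sides of (20) are holomorphic in this disc and agree for $\bar c<0$. They therefore agree throughout it. ∎

As $L\to\infty$ at fixed $x$, the same bound removes every term except $\omega=0$. This gives all multi-point flat moments on the line as single integrals. At one point,

$$\overline{Z^n}=2^r\int\prod_{\alpha=1}^r\frac{dz_\alpha}{2\pi i}\,\frac{e^{2tz_\alpha^2}}{z_\alpha-\bar c/2}\Big(\frac{z_\alpha}{z_\alpha-\bar c}\Big)^{\nu}\prod_{\alpha<\beta}\frac{z_\alpha^2-z_\beta^2}{(z_\alpha-z_\beta-\bar c)(z_\alpha+z_\beta-\bar c)}.\tag{22}$$

We record two checks. For $n=2$ the series (20) sums to

$$\overline{Z^2}=2\int\frac{dz}{2\pi i}\,\frac{e^{2tz^2}}{z-\frac{\bar c}2\coth\frac{Lz}2},$$

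which also follows from the two-body resolvent on the ring. For $n=3$ and $\bar c=1$, the poles of (22) give $4e^{2t}-2e^{t/2}$. These are the terms $3!\,w\,e^{-tE}$ predicted by (11) for the strings $(3)$ and $(1,2)$ at rest.

## 6. Conclusions

Every parity-invariant string configuration corresponds, at large $L$, to an exact eigenstate whose condensate overlap is (12). This proves the conjecture of [4] and supplies all its power-law corrections. Coinciding string centres need no special rule, since the determinants $\det\mathcal G^\pm$ remain valid there. Theorem 2 solves the flat moment problem at finite size, without any use of the string hypothesis.

Three limitations should be noted. Theorem 1 holds at fixed $n$, not at fixed density. It concerns the eigenstates attached to string configurations, and we have not shown that these exhaust the spectrum. Finally, the moments grow too fast to be summed directly into a Laplace transform, so Theorem 2 does not give the height distribution on the ring.

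## Appendix A. The Jacobians

All determinants are taken in modulus.

**A doubled polynomial.** Let $P$ have degree $d$ and simple roots $y_j$. Deform it to $P^\pm$, with roots $y_j+\xi_j\pm\zeta_j$. Consider equations

$$\sum_j\big[\rho_j^+\,\tau(y_j^+)+\rho_j^-\,\tau(y_j^-)\big]=0,$$

for monic test polynomials $\tau$ of degrees $0,\dots,2d-1$. Suppose $\rho_j^+=-\rho_j^-=\rho_j$ at the solution. Their linearisation is

$$\sum_j\rho_j\big[\theta_j\,\tau(y_j)+2\zeta_j\,\tau'(y_j)\big],\qquad\theta_j=\delta\ln(-\rho_j^+/\rho_j^-).$$

Passing from these equations to the forms $\theta_j$ and $\zeta_j$ produces $\Delta(P)^4\prod2|\rho_j|^2$, by the confluent Vandermonde determinant. The coefficient volume is $2^d\Delta(P)^2\,d\xi\,d\zeta$. The block therefore contributes the factor

$$\Delta(P)^2\prod_j|\rho_j|^2.\tag{A1}$$

Since the $\zeta_j$ have their own rows, the $\theta_j$ are only needed at $\zeta=0$.

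In the reduced problem $P$ has definite parity. The quantities $\xi,\theta$ are odd under reflection, while $\zeta,\rho$ are even. Only odd $\tau$ of degree less than $2d$ occur.

Let $y_a$ be one root from each non-zero pair, let $\nu'=d\bmod2$, and put $V=\prod_{a<b}|y_a^2-y_b^2|$. Then

$$\Delta(P)=V^2\prod_a2|y_a|^{1+2\nu'}.$$

Writing $\tau$ as $y$ times a polynomial in $y^2$, the confluent determinant is

$$V^4\prod_a2|y_a|^{3+4\nu'}=\Delta(P)^2\prod_a\frac{|y_a|}2.$$

Each pair contributes $8|\rho_a|^2$ from the equations and $2$ to the volume. A zero root contributes $2|\rho|$. Dividing also by the volume factor $\Delta(P)$ of $P^+$, the reduced block gives

$$2^d\,\Delta(P)\prod_j|\rho_j|\prod_a\frac{|y_a|}2.\tag{A2}$$

**The limit system.** Euclidean division of $q^\pm_{h-1}$ by $q^\pm_h$ gives a quotient $P^\pm_{2h-1}$ and a remainder. This is a change of coordinates with unit Jacobian, and the limit of (14) sets the remainders to zero. Equation (15) becomes

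$$e^{-Lm^2/8}\oint_\Gamma\frac{dy}{2\pi i}\,y^a\Big[\frac{u_{m/2}}{P_m^+}\frac{q^-_{h+1}}{q^+_{h+1}}+\frac{u_{-m/2}}{P_m^-}\frac{q^+_{h+1}}{q^-_{h+1}}\Big]=0.$$

The variation of $q^-_{h+1}/q^+_{h+1}$ involves only the $\zeta_l$ of longer strings. These terms are triangular and do not change the determinant.

We thus have one doubled block for each $m$, with

$$\rho_j=\frac{e^{-Lm^2/8}\,u_{m/2}(ik_j)}{P_m'(ik_j)},\qquad\theta_j=m_j(\mathcal G\xi)_j.$$

Since $\prod_j|P_m'(ik_j)|=\Delta(P_m)^2$, (A1) gives (16) and (A2) gives (17).

**The exact system.** Write $z_\alpha=h+y_\alpha$ for a root at level $h$, abbreviated $\alpha\in h$. Let $\Delta_h=\Delta(q_h^+)$. Let $R_s$ be the modulus of the resultant of the two polar factors of $g_s$. By parity, the negative levels give the same moduli.

Put $\rho_\alpha=\operatorname{Res}_{y_\alpha}g_{h+1/2}$. The two residues belonging to this root sum to $\rho_\alpha(1-e^{-\varphi_\alpha})$. We express all linearised equations through $\theta_\alpha=\delta\varphi_\alpha=(G\,\delta z)_\alpha$.

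At a root, (14) with the upper sign reads $q^+_{h-1}(y_\alpha)(1-e^{-\varphi_\alpha})=0$. Converting the remainder to its values, and the coefficients to roots, costs $\Delta_h$ each.

Modulo (14), equations (15) involve only the levels $\pm\frac12$ and $0$. For levels $\pm\frac12$ they give an ordinary Vandermonde determinant on the roots of $q^+_{1/2}q^-_{1/2}$. In the reduced problem they give its odd-power version. Level $0$ is a doubled block. The resulting factors are:

| Block | Full system | Reduced system |
|---|---|---|
| levels $\pm h$, $h\ge1$ | $R_{h-1/2}^2/\Delta_h^4$ | $R_{h-1/2}/\Delta_h^2$ |
| levels $\pm\frac12$ | $R_0\prod_\alpha\lvert\rho_\alpha\rvert^2$ | $\prod_\alpha2\lvert y_\alpha\rho_\alpha\rvert\prod_{\alpha<\beta}\lvert y_\alpha+y_\beta\rvert$ |
| level $0$ | (A1) | (A2) |
| prefactors in (15) | $e^{-L\sum m_j^2/4}$ | $e^{-L\sum m_j^2/8}$ |
| forms $\theta_\alpha$ | $\lvert\det G\rvert$ | $\lvert\det G^-\rvert$ |

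The products in the second row run over level $\frac12$.

It remains to evaluate the residues. For $h_0=0,\frac12$,

$$\Delta_{h_0}^2\prod_{\alpha\in h_0}|\rho_\alpha|=R_{h_0+1/2}^{-1}\prod_{\alpha\in h_0}|u_{h_0+1/2}(y_\alpha)|.$$

Multiplying (14) over the roots of level $h\ge1$ gives

$$R_{h-1/2}=R_{h+1/2}\prod_{\alpha\in h}\left|\frac{u_{h-1/2}(y_\alpha)}{u_{h+1/2}(y_\alpha)}\right|.$$

Iterating this relation,

$$\Delta_{h_0}^2\prod_{\alpha\in h_0}|\rho_\alpha|=\prod_{h=h_0,h_0+1,\dots}\frac{\prod_{\alpha\in h}|u_{h+1/2}(y_\alpha)|}{\prod_{\alpha\in h+1}|u_{h+1/2}(y_\alpha)|}\simeq\prod_j|u_{m_j/2}(ik_j)|.$$

The last product runs over the odd strings if $h_0=0$ and over the even strings if $h_0=\frac12$. Together with the prefactors, these products give $U^2$ in the full system and $U$ in the reduced one.

Finally, the definitions of the singular factors give

$$S=\frac{R_0\prod_{s>0}R_s^2}{\Delta_0^2\prod_{h>0}\Delta_h^4},\qquad S_{\rm red}=\frac{\prod_{\alpha\in1/2}|y_\alpha|\prod_{\alpha<\beta\in1/2}|y_\alpha+y_\beta|\prod_{s>0}R_s}{V^2\prod_a|y_a|^{2\nu}\prod_{h>0}\Delta_h^2},$$

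where $V$ and $y_a$ refer to level $0$. Multiplying down each column of the table, and using $\ell_0\equiv\nu\pmod 2$, gives (18).

## Appendix B. An anomalous string

Take two strings at rest, of lengths $1$ and $3$. Then $T_{12}=3$ and $\det\mathcal G=L^2-4L$. Theorem 1 gives

$$\|\mu\|^2\simeq864(L^2-4L),\qquad\langle\Phi_0|\mu\rangle\simeq-288(L^2-4L).$$

The leading terms and the ratio $-1/3$ agree with [4].

The subleading term can be checked directly. Write the roots as $\pm(1+\delta)$ and $\pm y$. Equation (3) gives $y^2\simeq-12e^{-L}$ and $2\delta\simeq(5-L)y^2$. The four-particle overlap in Appendix A of [4], which was obtained by direct integration, then becomes

$$-96L^2+192L\,\frac{2\delta+y^2}{y^2}\simeq-288L^2+1152L.$$

## References

[1] E. H. Lieb and W. Liniger, Phys. Rev. 130 (1963) 1605.

[2] J. B. McGuire, J. Math. Phys. 5 (1964) 622.

[3] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. 56 (1986) 889; M. Kardar, Nucl. Phys. B 290 (1987) 582.

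[4] P. Calabrese and P. Le Doussal, J. Stat. Mech. (2014) P05004, arXiv:1402.1278.

[5] P. Calabrese and P. Le Doussal, Phys. Rev. Lett. 106 (2011) 250603; P. Le Doussal and P. Calabrese, arXiv:1204.2607.

[6] J. De Nardis, B. Wouters, M. Brockmann and J.-S. Caux, Phys. Rev. A 89 (2014) 033601.

[7] M. Brockmann, J. Stat. Mech. (2014) P05006, arXiv:1402.1471, Eq. (41).

[8] M. Brockmann, J. De Nardis, B. Wouters and J.-S. Caux, J. Phys. A 47 (2014) 345003, arXiv:1403.7469, Eq. (46).

[9] H.-H. Chen, arXiv:2003.02711.

[10] L. Piroli, P. Calabrese and F. H. L. Essler, SciPost Phys. 1 (2016) 001.

[11] V. Alba and P. Calabrese, J. Stat. Mech. (2016) 043105.

[12] A. N. Kirillov and V. E. Korepin, J. Sov. Math. 40 (1988) 13; P. Calabrese and J.-S. Caux, J. Stat. Mech. (2007) P08032.

[13] R. Hagemans and J.-S. Caux, arXiv:0707.2803.

[14] J. Ortmann, J. Quastel and D. Remenik, arXiv:1501.05626.

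[15] É. Brunet and B. Derrida, Phys. Rev. E 61 (2000) 6789.

[16] C. N. Yang and C. P. Yang, J. Math. Phys. 10 (1969) 1115.

[17] T. C. Dorlas, Commun. Math. Phys. 154 (1993) 347.

[18] M. Gaudin, *La fonction d'onde de Bethe* (Masson, 1983); V. E. Korepin, Commun. Math. Phys. 86 (1982) 391.

[19] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).

[20] L. Bertini and N. Cancrini, J. Stat. Phys. 78 (1995) 1377.

[21] G. J. Heckman and E. M. Opdam, Ann. Math. 145 (1997) 139; A. Borodin and I. Corwin, Probab. Theory Relat. Fields 158 (2014) 225; A. Borodin, A. Bufetov and I. Corwin, arXiv:1511.07324.

[22] I. G. Macdonald, Math. Ann. 199 (1972) 161.
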